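\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Heat transport through disordered ion crystals: the asymptotic scaling law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the heat conductance of a disordered ion crystal depends on the number of ions $N$ and on the rate $\gamma$ at which its two ends are cooled. We work in the harmonic approximation and keep the full Coulomb interaction. For continuous pinning disorder of any strength, we prove that the mean conductance is at most $\min\{\gamma N^{-3},\gamma^{1/3}N^{-5}\}$, up to a factor $N^{\varepsilon}$. For symmetric crystals with roughly uniform spacing we prove the matching lower bound. The law is the same for linear, zig-zag and helicoidal structures. All three are therefore heat insulators, and the length independent conductivity found numerically for disordered helicoidal crystals cannot persist at large sizes in this setting. The Coulomb tail makes the insulation algebraic instead of exponential. At fixed cooling rate the conductivity decays as the inverse fourth power of the length.
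\end{abstract}

\maketitle

\section{Introduction}

Fourier's law often fails in low dimensional systems \cite{LLP,Dhar}. Crystals of trapped ions are a natural place to examine this failure, because their geometry, disorder and reservoirs can all be engineered \cite{Duan,Plenio}. Freitas, Martinez and Paz \cite{FMP} computed the thermal conductivity $\kappa$ of harmonic crystals of up to 200 ions with random pinning. In their data zig-zag crystals become insulators, helicoidal crystals reach a nonzero length independent $\kappa$, and linear crystals respond much more weakly. Later numerical work addressed nonlinear dynamics, structural transitions and topological defects \cite{Ruiz14,Ruiz19,Timm}. To our knowledge, the behavior of long disordered crystals has remained undetermined.

The difficulty is the range of the interaction. With nearest neighbor springs, the current through a disordered chain is exponentially small if the chain is pinned \cite{DL}, and of order $N^{-3/2}$ in the unpinned model of Casher and Lebowitz \cite{AH}. These results rely on transfer matrices, which are not available for the $r^{-3}$ couplings between ions. Transport with power law couplings has been studied, mainly numerically, in clean \cite{Andreucci} and quasiperiodic \cite{Saha} chains. Localization for such couplings has long been known at strong disorder \cite{AM}. At arbitrary disorder it was proved for hopping $r^{-\alpha}$ with $\alpha>8$ by Jak\v{s}i\'c and Molchanov \cite{JM}, and recently with $\alpha>3/2$ by Jiang and Shi \cite{JS}. The latter theorem gives pure point spectrum for a closed, translation invariant hopping model, with eigenfunction decay of any order below $\alpha-3/2$. It does not apply to an open, inhomogeneous crystal, and it does not give the current.

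In this article we obtain the exponents of the mean heat current in both the size and the cooling rate, for any disorder strength. Along the way we prove a localization bound with the full decay exponent of the couplings, with no assumption of translation invariance. The following section describes the model and this bound. Section \ref{sec:results} presents the scaling law, and the appendices contain the proofs.

\section{Model and Methods}

We consider small oscillations of $N$ ions of unit mass around an equilibrium configuration. We list their $n$ coordinates ion by ion along the trap axis ($n=3N$, or $N$ or $2N$ for a decoupled sector). The Hamiltonian is $\frac12P^TP+\frac12X^TVX$, where $V=V^0+\operatorname{diag}(\xi_1,\dots,\xi_n)$. The matrix $V^0$ is the Hessian of the trap and Coulomb energies, and the $\xi_j$ are random pinning strengths. Two sets of coordinates, $B_L$ and $B_R$, are coupled to Ohmic reservoirs with infinite cutoff, temperatures $T_L\neq T_R$ and friction coefficient $0<\gamma\le1$. We assume the following, with constants independent of $N$.

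\begin{itemize}
\item[(H1)] $|V^0_{jk}|\le J(1+|j-k|)^{-3}$ for all $j,k$, with $J\ge1$.
\item[(H2)] The $\xi_j$ are independent, satisfy $|\xi_j|\le\Xi$, and have densities bounded by $\Xi$. The matrix $V$ is positive for all allowed values of the $\xi_j$.
\item[(H3)] $B_L$ and $B_R$ consist of coordinates of the first and the last $N_0$ ions, respectively.
\end{itemize}

The block of $V^0$ joining two ions at separation $\mathbf r$ is proportional to $(1-3\hat{\mathbf r}\hat{\mathbf r}^T)/|\mathbf r|^3$. Hence (H1) holds if ions $p$ and $q$ are at least $|p-q|$ apart, in a suitable length unit, and the trap frequencies are bounded in the corresponding time unit. This covers linear, zig-zag and helicoidal crystals, with or without kinks and with nonuniform spacing. Since $\Xi$ is arbitrary, the disorder can be as weak as desired.

The stationary current $\dot Q$ is given by the Landauer formula \cite{DR,FMP}. With $\Gamma=\gamma\omega$, and $P_{L,R}$ the projectors onto $B_{L,R}$, define
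\begin{equation}
H=V-\omega^2-\ii\Gamma(P_L+P_R),\qquad G=H^{-1},\qquad
\mathcal T(\omega)=4\Gamma^2\sum_{b\in B_L,\,b'\in B_R}|G_{bb'}|^2 .
\end{equation}
The conductance is
\begin{equation}
\mathcal K=\frac{\dot Q}{T_L-T_R}=k_B\int_0^\infty\frac{d\omega}{2\pi}\,c_T(\omega)\,\mathcal T(\omega),
\label{eq:K}
\end{equation}
and $\kappa=L\mathcal K$ for a crystal of length $L$. Here $c_T(\omega)$ is the heat capacity of a quantum oscillator, in units of $k_B$, averaged between $T_R$ and $T_L$. It lies in $(0,1]$ and decreases with $\omega$.

Our method is to eliminate groups of coordinates (also called sites), so we need a class of matrices larger than that of crystals. Fix $2<\alpha\le3$. An \emph{envelope} is a nonincreasing function $w$ on $[0,\infty)$ such that
\begin{equation}
(1+r)^{-3}\le w(r)\le J(1+r)^{-\alpha},\qquad w(r)\le 8\,w(2r).
\end{equation}
A matrix $H=H^0+\operatorname{diag}\xi$, indexed by a finite subset of $\mathbb Z$, is \emph{admissible} if:
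\begin{itemize}
\item the $\xi_j$ are independent, and they and their densities are bounded by $\Xi$;
\item $H^0$ is deterministic and complex symmetric, with $\im H^0=(H^0-H^{0\dagger})/2\ii\le0$;
\item $|H^0_{jk}|\le w(|j-k|)$ for $j\ne k$.
\end{itemize}
Such a matrix is almost surely invertible, and its principal submatrices are admissible. The crystal is admissible with $w=J(1+r)^{-3}$.

For a set of sites $\Lambda$, let $g^\Lambda$ be the inverse of the restriction of $H$ to $\Lambda$, extended by zero. For $u\in\Lambda$ and $j,k\notin\Lambda$ put
\begin{equation}
h^\Lambda_{uj}=-\sum_{v\in\Lambda}g^\Lambda_{uv}H_{vj},\qquad
\tau^\Lambda_{jk}=H^0_{jk}+\sum_{u\in\Lambda}H_{ju}h^\Lambda_{uk}.
\end{equation}
These depend only on the disorder in $\Lambda$, and $\im\tau^\Lambda\le\im H^0|_{\Lambda^c}$. Block inversion gives
\begin{equation}
G|_{\Lambda^c}=(\tau^\Lambda+\operatorname{diag}\xi)^{-1},\qquad
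G_{uv}=g^\Lambda_{uv}+\sum_{j\notin\Lambda}h^\Lambda_{uj}G_{jv}\quad(u\in\Lambda,\ v\text{ arbitrary}).
\label{eq:schur}
\end{equation}
We also use the identity $\im G=G^\dagger(-\im H)G$. If the sites $b$ of some set are damped at rate at least $\Gamma$, it implies
\begin{equation}
\Gamma\sum_b|G_{bx}|^2\le\im G_{xx}.
\label{eq:ward}
\end{equation}

We write $\E$ for the disorder average and $\E_{j}$, $\E_{jk}$ for averages over the indicated variables only. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means that the reverse bound holds too. The main tool, proved in Appendix \ref{app:loc}, is the following.

\medskip\noindent
\textbf{Localization bound.} \emph{Let $2/\alpha<s<1$ and $W=w^s$. Every admissible matrix satisfies}
\begin{equation}
\E|G_{xy}|^s\le C\,W(|x-y|),
\label{eq:loc}
\end{equation}
\emph{where $C$ depends only on $s,\alpha,J$ and $\Xi$.}
\medskip

Since $W$ is summable and $W(r/2)\le8W(r)$, we have $\sum_uW(|j-u|)W(|u-k|)\lesssim W(|j-k|)$. Together with $|X+Y|^s\le|X|^s+|Y|^s$, this gives
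\begin{equation}
\E|h^\Lambda_{uj}|^s\lesssim W(|u-j|),\qquad \E|\tau^\Lambda_{jk}|^s\lesssim W(|j-k|).
\label{eq:loc2}
\end{equation}
The second bound includes $j=k$ when the diagonal of $H^0$ is bounded.

\section{Results}
\label{sec:results}

The upper bound on the conductance needs only (H1)--(H3). A lower bound must also ensure that the two ends are coupled and can resonate. For this we add three conditions.

\begin{itemize}
\item[(H4)] The model is symmetric under exchange of the reservoirs. That is, a permutation of the coordinates that reverses the order of the ions, possibly with sign changes, preserves $V^0$ and the law of the disorder and exchanges $B_L$ with $B_R$.
\item[(H5)] The two end ions are damped along a transverse direction that this symmetry preserves up to sign. Coordinates $j,k$ along that direction satisfy $|V^0_{jk}|\ge c_0|j-k|^{-3}$ whenever $|j-k|\ge r_0$.
\item[(H6)] The density of each $\xi_j$ is at least $\rho_0>0$ on some interval of length $3\lambda>0$.
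\end{itemize}
The inequality in (H5) follows from the form of the Coulomb block if the width of the crystal and the spacing of the ions are bounded.

\medskip\noindent
\textbf{Scaling law.} \emph{Let}
\begin{equation}
\Phi(\gamma,N)=\min\{\gamma N^{-3},\ \gamma^{1/3}N^{-5}\}.
\end{equation}
\emph{Under (H1)--(H3), for every $\varepsilon>0$, all large $N$, all $0<\gamma\le1$ and all temperatures,}
\begin{equation}
\E\,\mathcal K\le C_\varepsilon\,k_B\,N^{\varepsilon}\,\Phi(\gamma,N).
\label{eq:upper}
\end{equation}
\emph{If (H4)--(H6) also hold, then for all large $N$ and all $0<\gamma\le1$,}
\begin{equation}
\E\,\mathcal K\ge c\,k_B\,\Phi(\gamma,N).
\label{eq:lower}
\end{equation}
\emph{The constants and the threshold on $N$ do not depend on $\gamma$, and they depend on the crystal only through the constants in the hypotheses. The constant $c>0$ also depends on the temperatures.}
\medskip

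The two bounds are proved in Appendices \ref{app:up} and \ref{app:low}. When $L\asymp N$ they give, up to a factor $N^{o(1)}$,
\begin{equation}
\E\,\kappa\sim
\begin{cases}
\gamma\,N^{-2}, & N\le\gamma^{-1/3},\\
\gamma^{1/3}N^{-4}, & N\ge\gamma^{-1/3}.
\end{cases}
\label{eq:kappa}
\end{equation}

The first consequence is that all three structures are insulators. This holds for individual samples as well as on average. If $L\lesssim N$, Markov's inequality and Eq.~(\ref{eq:upper}) bound the probability that $\kappa$ exceeds any fixed value by a constant times $N^{-2+\varepsilon}$. This is summable, so $\kappa\to0$ almost surely.

The second consequence is that the exponential suppression of nearest neighbor models does not occur. The third is that the limits of weak coupling and large size do not commute. The usual weak coupling expansion gives a current linear in $\gamma$, but for the mean current this fails beyond $N\sim\gamma^{-1/3}$. There the dependence on $\gamma$ is a cube root.

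The exponents have a simple interpretation, which the proof of the lower bound makes precise. A mode located $m$ ions from one end has amplitude $m^{-3}$ at the reservoir, and hence linewidth $\zeta=\gamma m^{-6}$. Two such modes at opposite ends are coupled directly by the Coulomb term $t=N^{-3}$. If $\zeta\lesssim t$, the pair has transmission of order one at a given frequency with probability of order $t\zeta$. There are $m^2$ such pairs, which together contribute $\gamma t\,m^{-4}$. The smallest $m$ compatible with $\zeta\lesssim t$ is $\max\{1,(\gamma N^3)^{1/6}\}$, and this choice gives $\Phi$. These resonances are rare. By Eq.~(\ref{eq:loc}), the transmission at a given frequency is typically at most of order $\gamma^2N^{-6}$.

\section{Discussion}

We have shown that pinning disorder makes linear, zig-zag and helicoidal ion crystals heat insulators, and we have found the law that governs their residual conductance. The structure affects the constants in this law but not its exponents. Our constants are not explicit and deteriorate at weak disorder, so there is no conflict with the data of Ref.~\cite{FMP} for $N\le200$. Under our hypotheses, however, a length independent conductivity can only be a finite size regime.

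The hypotheses differ from those simulations in two respects. First, we require continuous disorder on every coordinate. The three valued disorder of Ref.~\cite{FMP} is covered only after an arbitrarily small smoothing. Second, the reservoirs act on a fixed number of ions, whereas that work also considered a fixed fraction of the crystal. The lower bound further requires roughly uniform spacing, as in a box-like axial potential. For a harmonic axial trap, whose ends are dilute, we claim only the upper bound.

We have not removed the factor $N^\varepsilon$, nor determined the typical conductance or the temperature profile. As in Ref.~\cite{FMP}, anharmonicity and micromotion are neglected. Equation (\ref{eq:kappa}) gives the harmonic background against which their effects can be measured.

\appendix

\section{Localization at any disorder}
\label{app:loc}

We use the fractional moment method of Aizenman and Molchanov \cite{AM}, with a two box expansion of the kind introduced in Ref.~\cite{ASFH}. The initial decay comes from a martingale argument, related in spirit to Kotani's theory \cite{Kotani}, in place of the periodic barriers of Refs.~\cite{JM,JS}. Throughout this appendix $a=\alpha s>2$.

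\subsection{Averages over one or two sites}

By Eq.~(\ref{eq:schur}), $G_{xx}=1/(\xi_x+\tau)$, where $\tau$ is independent of $\xi_x$ and $\im\tau\le0$. For any complex $z$ we have $\E_x|\xi_x+z|^{-s}\le C$. The standard bounds are
\begin{equation}
\E_x\im G_{xx}\le\pi\Xi,\qquad \E_{xy}|G_{xy}|^s\le C .
\label{eq:apriori}
\end{equation}
The first is the integral of a Lorentzian. For the second, with $x\neq y$, write $G_{xy}=-\tau'/(z_xz_y-\tau'^2)$, where $z_x-\xi_x$, $z_y-\xi_y$ and $\tau'$ are independent of $\xi_x,\xi_y$. Then $\E_y|G_{xy}|^s\le C|\tau'/z_x|^s$, and likewise with $x,y$ exchanged. This settles the case $|\tau'|\le1$, and also the region where $|z_x|$ or $|z_y|$ exceeds $|\tau'|/2$. In the remaining case $|G_{xy}|\le4/(3|\tau'|)\le4/3$.

Let a prime denote the replacement of $\xi_x$ by $\xi'_x$. Then
\begin{equation}
G_{xy}=G'_{xy}\,[1+(\xi'_x-\xi_x)G_{xx}].
\label{eq:rankone}
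\end{equation}
For bounded $\xi_x'$ this gives $\E_x|G_{xy}|^s\le C|G'_{xy}|^s$. Applying this at $x$ and at $y$, and combining it with Eq.~(\ref{eq:apriori}), we get
\begin{equation}
\E|G_{xy}|^s\le C\,\E\min(1,|G_{xy}|)^s .
\label{eq:trunc}
\end{equation}

Let $F(r)$ be the supremum of $\E|G_{xy}|^s$ over $|x-y|\ge r$ and over all admissible matrices with envelope $w$. It is bounded and nonincreasing.

\subsection{Decay without a rate}

We show that $F(r)\to0$, uniformly in $w$. After shifting, reflecting and adding uncoupled sites, we may assume that $x=0<y$ and that the sites form an interval. Fix a large constant $M\ge1$, and let $G'$ be the inverse obtained by replacing $\xi_0$ with $-\ii M$. By Eq.~(\ref{eq:rankone}) it suffices to bound $\E|G'_{0y}|^s$.

For $k\ge0$, let $g$ be the inverse obtained by also replacing every $\xi_v$ with $v>k$ by $-\ii M$. Put $\psi_v=g_{0v}$ for $v>k$. These numbers depend only on $\xi_{\le k}$, and $|\psi_v|\le1$ by Eq.~(\ref{eq:ward}). For $y>k$ the resolvent identity reads
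\[
G'_{0y}=\psi_y-\sum_{v>k}\psi_v(\xi_v+\ii M)G'_{vy}.
\]
Averaging over $\xi_v,\xi_y$ first, we obtain
\begin{equation}
\E|G'_{0y}|^s\le C\sum_{v>k}\E|\psi_v|^s .
\label{eq:psi}
\end{equation}

We first bound the tail of this sum. For $M$ large, the Neumann series for the damped block $\Lambda=\{v>k\}$ gives $|h^\Lambda_{vu}|\le C|v-u|^{-\alpha}$. Also $\E|g_{u0}|^2\le C$ for $u\le k$, by Eqs.~(\ref{eq:ward}) and (\ref{eq:apriori}). Since $\psi_v=\sum_{u\le k}h^\Lambda_{vu}g_{u0}$, it follows that
\begin{equation}
\E|\psi_v|^s\le C(v-k)^{1-a}.
\label{eq:tail}
\end{equation}

To make the first terms small, we choose $k$ suitably. Take integers $p,q$ with $pq<y$. Let $f=G'_{00}$, and let $f_k$ be its conditional expectation given $\xi_{\le k}$. By Eq.~(\ref{eq:ward}), $|f|\le1$ whenever the variables lie in the closed lower half-plane. Martingale increments are orthogonal. Hence for some $k\in\{0,p,\dots,(q-1)p\}$ the increment $D=f_{k+p}-f_k$ satisfies $\E|D|^2\le1/q$.

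Fix $\xi_{\le k}$. Then $D$ extends analytically to the lower half-plane in each of $\xi_{k+1},\dots,\xi_{k+p}$, with $|D|\le2$. It is continuous up to the real axis in each variable, because $f$ is a bounded M\"obius function of it.

For such a function of a single variable, $|D|\le2\E|D|$ holds with probability at least $1/2$. It therefore holds on a subset of $[-\Xi,\Xi]$ of length at least $1/(2\Xi)$. Seen from the disc $|z+\ii M|\le1/2$, this set has harmonic measure at least some $\theta=\theta(M,\Xi)\in(0,1)$. The two constants theorem \cite{Ransford} states that a bound $\epsilon\le1$ on a boundary set of harmonic measure $\theta$, for an analytic function bounded by $1$, implies the bound $\epsilon^\theta$ at the point considered. Thus $|D(z)|\le C(\E|D|)^\theta$ on the disc.

Apply this to the $p$ variables in turn, using Jensen's inequality at each step. On the polydisc, $|D|$ is then bounded by $C_p$ times the power $\theta^p$ of the average of $|D|$ over these variables. By Cauchy's formula, the same bound holds for the first derivatives at the center. Since $\partial f/\partial\xi_v=-(G'_{0v})^2$, we find
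\begin{equation}
\E\,\big|\E_{>k+p}\,\tilde g_{0v}^{\,2}\big|\le C_p\,q^{-\theta^p/2},\qquad k<v\le k+p .
\label{eq:deriv}
\end{equation}
Here $\tilde g$ is the inverse with $\xi_0$ and $\xi_{k+1},\dots,\xi_{k+p}$ replaced by $-\ii M$, and $\E_{>k+p}$ averages over the later variables.

Now
\[
\tilde g_{0v}-\psi_v=-\sum_{u>k+p}\psi_u(\xi_u+\ii M)\tilde g_{uv},
\]
and $\E_u|\tilde g_{uv}|^2\le C$ because site $v$ is damped. Equation (\ref{eq:tail}) then gives $\E|\tilde g_{0v}-\psi_v|^s\le Cp^{2-a}$. Both $\tilde g_{0v}$ and $\psi_v$ are bounded by one, and $\psi_v$ is unaffected by $\E_{>k+p}$. So Eq.~(\ref{eq:deriv}) yields
\[
\E|\psi_v|^2\le C_p\,q^{-\theta^p/2}+Cp^{2-a},\qquad k<v\le k+p .
\]
For any $l\le p$, the sum in Eq.~(\ref{eq:psi}) is therefore at most
\[
l\,\big(C_p\,q^{-\theta^p/2}+Cp^{2-a}\big)^{s/2}+Cl^{2-a}.
\]
We make this as small as we wish by choosing first $l$, then $p$, then $q$. Hence $F(r)\to0$.

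\subsection{The rate of decay}

Let $d=|x-y|$ be large, and let $A$ and $A'$ be the intervals of radius $d/4$ around $x$ and $y$. Two uses of Eq.~(\ref{eq:schur}) give
\begin{equation}
G_{xy}=\sum_{v\in A'}h^A_{xv}\,g^{A'}_{vy}+\sum_{v\notin A,\ v'\notin A'}h^A_{xv}\,G_{vv'}\,h^{A'}_{yv'} .
\label{eq:twobox}
\end{equation}
Abbreviate
\[
W=W(d),\qquad F_*=F(d/8),\qquad \sigma=\sum_{0\le r\le d}F(r),\qquad \sigma_1=\sum_{r\ge1}\min(r,d)F(r).
\]
For $v\in A'$ we have $|h^A_{xv}|\lesssim w(d)\sum_u|g^A_{xu}|$. The two boxes are independent, so the first sum in Eq.~(\ref{eq:twobox}) has $s$-th moment $\lesssim\sigma^2W$.

Next take the terms with both $v$ and $v'$ outside $A\cup A'$. Here we can average over $\xi_v,\xi_{v'}$ first. In the definition of $h^A_{xv}$, separate the sites of $A$ according to whether they are within $d/8$ of $x$. This gives
\[
\sum_{v\notin A}\E|h^A_{xv}|^s\lesssim F_*\sum_{r}rW(r)+\sigma\sum_{r\ge d/8}W(r)\lesssim F_*+\sigma W^{1-1/a},
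\]
where we used $W(r)\lesssim\min(W,r^{-a})$ for $r\ge d/8$. Since $2-2/a>1$, these terms have $s$-th moment $\lesssim F_*^2+\sigma^2W$.

The remaining terms have $v\in A'$ or $v'\in A$. The two cases are symmetric. Let $Z$ be the sum of the absolute values of the terms with $v\in A'$. By Eq.~(\ref{eq:trunc}) we only need to bound $\E\min(1,Z)^s\le\E Z^{s/2}$. We do so in two ways, each time writing $Z\le Z_1Z_2$ and using $\E Z^{s/2}\le(\E Z_1^s\,\E Z_2^s)^{1/2}$.

Let $m_u\ge1$ be the distance from $u\in A'$ to the exterior of $A'$. For $v'\notin A'$ we have $w(|u-v'|)\lesssim m_u^{-\alpha/2}\operatorname{dist}(v',A')^{-\alpha/2}$. Up to constants we may therefore take
\[
Z_1=w(d)\sum_u|g^A_{xu}|\sum_{u'}m_{u'}^{-\alpha/2}|g^{A'}_{yu'}|,\qquad
Z_2=\sum_{v\in A',\,v'\notin A'}\operatorname{dist}(v',A')^{-\alpha/2}|G_{vv'}| .
\]
As $a/2>1$, this gives $\E Z^{s/2}\lesssim\sigma W^{1/2}$.

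Alternatively, use $w(|u-v'|)\le w(m_u)$. This replaces $m_{u'}^{-\alpha/2}$ by $w(m_{u'})$ in $Z_1$ and removes the weight from $Z_2$. The result is $\E Z^{s/2}\lesssim[\sigma W(F_*+\sigma W)\sigma_1]^{1/2}$.

With the first estimate and $\sigma\lesssim d$, we obtain
\begin{equation}
F(d)\lesssim F_*^2+\sigma d^{-a/2}.
\end{equation}
The right side is nonincreasing in $d$ up to a constant, so it also bounds all larger distances. Fix $1<\beta<a/2$ and let $\bar F(d)=\max_{r\le d}(1+r)^\beta F(r)$. Then $\sigma\lesssim\bar F(d)$, and
\[
(1+d)^\beta F(d)\le C\,(F_*+d^{\beta-a/2})\,\bar F(d)\le\bar F(d)/2
\]
for large $d$, because $F_*\to0$. So $\bar F$ is bounded. Thus $F(r)\lesssim r^{-\beta}$ and $\sigma\lesssim1$.

The second estimate now gives
\begin{equation}
\E|G_{xy}|^s\lesssim W+F_*^2+[W(F_*+W)\sigma_1]^{1/2}.
\label{eq:boot}
\end{equation}
If $F(r)\lesssim r^{-\beta}$ with $1<\beta<2$, then $\sigma_1\lesssim d^{2-\beta}$, and Eq.~(\ref{eq:boot}) improves $\beta$ to $\beta+(a-2)/2$. After finitely many steps (avoiding the value $2$) we reach $\beta>2$, so that $\sigma_1\lesssim1$.

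Equation (\ref{eq:boot}) then implies $F(d)\le CW(d)+F(d/8)/1024$ for large $d$. Since $W(d/8)\le512\,W(d)$ and $W(d)\ge(1+d)^{-3}$, induction shows that $F/W$ is bounded, uniformly in $w$. This proves Eq.~(\ref{eq:loc}).

\section{Upper bound on the conductance}
\label{app:up}

Fix a small $\delta>0$, and set $\alpha=2+\delta$ and $s=1-\delta/4$, so that $\alpha s>2$. We write $X\preceq Y$ if $X\le C_\delta N^{c\delta}Y$ for some absolute constant $c$. Logarithms of $N$ are absorbed in this notation. Fix $b\in B_L$ and $b'\in B_R$.

For $\omega$ above a large constant $\omega_1$, the Neumann series gives $|G_{bb'}|\lesssim\omega^{-4}N^{-3}$. These frequencies contribute $O(\gamma^2N^{-6})\lesssim\Phi$ to Eq.~(\ref{eq:K}). It is therefore enough to prove $\E\,\Gamma^2|G_{bb'}|^2\preceq\Phi(\Gamma,N)$ for $\omega\le\omega_1$, where $\Gamma\lesssim1$.

\subsection{Weak damping}

We adapt an argument of Graf \cite{Graf}. By Eq.~(\ref{eq:schur}), $G_{b'b}=hG_{bb}$, where $h$ does not depend on $\xi_b$ and $\E|h|^s\lesssim N^{-3s}$. Equation (\ref{eq:ward}) gives $\Gamma(1+|h|^2)|G_{bb}|^2\le\im G_{bb}$. Hence $\Gamma|G_{bb'}|^2\le|h|^s\im G_{bb}$, and by Eq.~(\ref{eq:apriori})
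\begin{equation}
\E\,\Gamma^2|G_{bb'}|^2\lesssim\Gamma N^{-3s}.
\end{equation}
This is the required bound for $\Gamma\le N^{-3}$. From now on $\Gamma\ge N^{-3}$.

\subsection{Moments larger than one}

Consider any admissible matrix on a subset of $\{1,\dots,n\}$ with a site $b$ damped at rate at least $\Gamma$. Put $\varphi_x=\Gamma^{1/2}G_{xb}$ and $S=\sum_x|\varphi_x|$. By Eqs.~(\ref{eq:ward}) and (\ref{eq:apriori}), $\E_x|\varphi_x|^2\le\pi\Xi$.

For $y\neq x$, Eq.~(\ref{eq:schur}) gives $\varphi_y=\hat\varphi_y+h_{yx}\varphi_x$. Both $\hat\varphi$ and $h$ refer to the matrix with site $x$ removed ($\hat\varphi=0$ if $x=b$), so they do not depend on $\xi_x$. Therefore
\[
\E|\varphi_x|^{2-s}|\varphi_y|^s\le\E|\varphi_x|^{2-s}|\hat\varphi_y|^s+\E|\varphi_x|^2|h_{yx}|^s\lesssim W(|y-b|)+W(|y-x|).
\]
Moreover $|\varphi_x\varphi_y|\le|\varphi_x|^{2-s}|\varphi_y|^s+|\varphi_y|^{2-s}|\varphi_x|^s$.

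For $m=1,2,4,\dots$, let $S_m$ be the part of $S$ with $m\le1+|x-b|<2m$. Summing the last two inequalities over $x,y$, and separately using Eq.~(\ref{eq:loc}), we get
\begin{equation}
\E S_m^2\lesssim m,\qquad \E S_m^s\lesssim m\,[\Gamma^{1/2}w(m)]^s .
\label{eq:shell}
\end{equation}
H\"older's inequality gives $\E S_m^{5/3}\lesssim m[\Gamma^{1/2}w(m)]^{s/(6-3s)}$. The exponent is $1/3+O(\delta)$. So if $w(m)\lesssim m^{-3}$, the powers of $m$ cancel and $\E S_m^{5/3}\preceq\Gamma^{1/6}$. There are $O(\log N)$ shells, and for the Coulomb envelope we conclude that
\begin{equation}
\E S^{5/3}\preceq\Gamma^{1/6}.
\label{eq:53}
\end{equation}

We also need the envelopes $w_\eta(r)=J'[(1+r)^{-3}+\min\{\eta,(1+r)^{-\alpha}\}]$, where $J'\geq1$ is a constant. Use the $5/3$ moment for shells with $m^{-3}\ge\eta$, and the $s$-th moment for the others. For every $\mu>0$, uniformly in $\eta$,
\begin{equation}
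\E\min(1,\mu^2S^2)\preceq\Gamma^{1/6}\mu^{5/3}+N(\mu\,\Gamma^{1/2}\eta)^s .
\label{eq:floor}
\end{equation}

\subsection{Separating the two ends}

We will condition on the left part of the crystal and apply Eq.~(\ref{eq:floor}) to the rest. This requires a cut that is not next to a resonance.

In the left third of the crystal, away from $B_L$, choose $\lceil\log^2N\rceil$ disjoint windows of length $\ell\asymp N/\log^2N$. Call a window $I=(k-\ell,k]$ \emph{good} if
\[
\sum_{u,u'\in I}\frac{|g^I_{uu'}|}{(k+1-u)^3}\le C_1,\qquad
\sum_{u,u'\in I}\frac{|g^I_{uu'}|}{(k+1-u)^3(u'-k+\ell)^3}\le C_1\ell^{-3}.
\]
By Eq.~(\ref{eq:loc}) and Markov's inequality, for large $C_1$ each window is good with probability at least $1/2$, independently of the others. For a good window, (H1) gives
\begin{equation}
|\tau^I_{vv'}|\lesssim(v'-v)^{-3}\quad(k<v<v'),\qquad
|\tau^I_{uv}|\lesssim\ell^{-3}\quad(u\le k-\ell,\ v>k).
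\label{eq:good}
\end{equation}

Let $A=[1,k]$. Eliminating first $I$ and then $A\setminus I$, we have for $v,v'>k$
\[
\tau^A_{vv'}=\tau^I_{vv'}-\sum_{u,u'\in A\setminus I}\tau^I_{vu}\,g^A_{uu'}\,\tau^I_{u'v'},\qquad
G_{bb'}=-\sum_{u\in A\setminus I,\ v>k}g^A_{bu}\,\tau^I_{uv}\,G_{vb'} .
\]
Define
\[
Y=\sum_{u,u'}|g^A_{uu'}|,\quad \eta=\ell^{-6}Y,\quad
S_A=\Gamma^{1/2}\sum_u|g^A_{ub}|,\quad \tilde S=\Gamma^{1/2}\sum_{v>k}|G_{vb'}| .
\]
By Eq.~(\ref{eq:loc}), $\E Y^s\lesssim N$. Equation (\ref{eq:ward}) gives $\Gamma|G_{bb'}|\le1$. So for a good window Eq.~(\ref{eq:good}) implies, for $v\ne v'$,
\begin{equation}
|\tau^A_{vv'}|\le J'[(1+|v-v'|)^{-3}+\eta],\qquad
\Gamma|G_{bb'}|\le\min(1,\,C\ell^{-3}S_A\tilde S).
\end{equation}

Let $\Omega_I$ be the event that $I$ is good and $\eta\le n^{-\alpha}$. It depends only on the disorder in $A$, and it implies $Y\le n^4$. Condition on that disorder. On $\Omega_I$, the matrix $\tau^A+\operatorname{diag}\xi$ is admissible with envelope $w_\eta$, and its site $b'$ is damped. Its inverse is the restriction of $G$ to $v>k$. Equation (\ref{eq:floor}) with $\mu=C\ell^{-3}S_A$ therefore gives
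\[
\E[\Gamma^2|G_{bb'}|^2;\Omega_I]\preceq\Gamma^{1/6}N^{-5}\,\E S_A^{5/3}+\Gamma^{1/2}N^{-8}\,\E[(S_AY)^s;\,Y\le n^4].
\]

By Eq.~(\ref{eq:53}) the first term is $\preceq\Gamma^{1/3}N^{-5}$. For the second, note that $\E[Y^{5/2};Y\le n^4]\le n^{10-4s}\,\E Y^s\preceq N^7$. H\"older's inequality with exponents $5/3$ and $5/2$ then bounds it by
\[
\Gamma^{1/2}N^{-8}(\Gamma^{1/6})^{3/5}(N^7)^{2/5}=\Gamma^{3/5}N^{-26/5}\lesssim\Gamma^{1/3}N^{-5}.
\]

It remains to treat the case where no $\Omega_I$ occurs. The probability that no window is good is at most $2^{-\log^2N}$. The probability that $\eta>n^{-\alpha}$ for a given window is $\lesssim N(\ell^6n^{-\alpha})^{-s}\preceq N^{-3}$. So all the left windows fail with probability $\preceq N^{-3}$.

Now repeat the construction in the right third, with the roles of $b$ and $b'$ exchanged. The two failure events involve disjoint sets of variables. They occur together with probability $\preceq N^{-6}\le\Gamma^{1/3}N^{-5}$. Summing over the windows of both sides gives $\E\,\Gamma^2|G_{bb'}|^2\preceq\Gamma^{1/3}N^{-5}$. Since $\delta$ is arbitrary, Eq.~(\ref{eq:upper}) follows.

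\section{Lower bound on the conductance}
\label{app:low}

Here $\alpha=3$ and $s\in(2/3,1)$ is fixed. Let $v_+$ be a uniform bound on $\|V\|$, and restrict $E=\omega^2$ to $[\lambda/2,v_+]$, so that $\Gamma\asymp\gamma$. The counting of resonant pairs follows an idea familiar from Refs.~\cite{Levitov,Pendry}.

\subsection{The Coulomb coupling is not screened}

Suppose that $j,k\notin\Lambda$ and $|V^0_{jk}|\ge c_0|j-k|^{-3}$. We claim that for every $\chi>0$ there is $c_\chi>0$, independent of $j,k,\Lambda,N,\gamma$ and $E$, such that
\begin{equation}
\mathbb P\big(|\tau^\Lambda_{jk}|<c_\chi|j-k|^{-3}\big)\le\chi .
\label{eq:screen}
\end{equation}

Let $D$ consist of the sites of $\Lambda$ within distance $l$ of $j$ or $k$, and put $\tau'=\tau^{\Lambda\setminus D}$. The difference $\tau'_{jk}-V^0_{jk}$ is a sum over paths $j\to u\to v\to k$ whose first and last steps are longer than $l$. One of the three steps has length at least $|j-k|/3$, and at least one of the other two is longer than $l$. Hence Eq.~(\ref{eq:loc}) gives
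\[
\E|\tau'_{jk}-V^0_{jk}|^s\lesssim l^{1-3s}|j-k|^{-3s}.
\]
Fix $l$ so that $|\tau'_{jk}|\ge|V^0_{jk}|/2$ with probability at least $1-\chi/3$. On this event, eliminating $D$ gives
\[
\tau^\Lambda_{jk}=\tau'_{jk}\,
\frac{\det(\tau'_{DD}-\tau'_{Dk}\tau'_{jD}/\tau'_{jk}+\operatorname{diag}\xi_D)}{\det(\tau'_{DD}+\operatorname{diag}\xi_D)} .
\]
The denominator is bounded in probability, by Eq.~(\ref{eq:loc2}) and $|D|\le4l$. The numerator is $\xi_u+z$ times a principal minor, where neither $z$ nor the minor depends on $\xi_u$. Averaging over one variable at a time, its moment of order $-s$ is at most $C^{|D|}$. Markov's inequality now gives Eq.~(\ref{eq:screen}).

\subsection{A resonant pair}

Let $b\in B_L$ and $b'\in B_R$ be the coordinates of the end ions along the direction in (H5). Put
\[
t=N^{-3},\qquad m=\big\lceil\max\{N_0+r_0,(\gamma N^3)^{1/6}\}\big\rceil,\qquad \zeta=\gamma m^{-6}.
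\]
Then $\zeta\le t$ and $tm^3\lesssim N^{-3/2}$. Let $\mathcal X$ consist of the coordinates of ions $m+1,\dots,2m$ along the same direction, and let $\mathcal X'$ be its mirror image.

Fix $x\in\mathcal X$ and $y\in\mathcal X'$. Write $g,h,\tau$ for the quantities of the set $\Lambda$ of all sites except $x$ and $y$. Let $A$ be the left third of the crystal with $x$ removed, and let $\tau_x^0$ be the value of $\tau^A_{xx}$ with the friction set to zero. Define $\tau^0_y$ in the same way on the right.

Given $\chi>0$, for large $N$ the following statements hold together with probability at least $1-\chi$. The constants depend on $\chi$, and none of the statements involves $\xi_x$ or $\xi_y$.

\begin{itemize}
\item[(i)] $|h_{uj}|\lesssim|u-j|^{-3}$ for $u\in B_L\cup B_R$ and $j\in\{x,y\}$. Also $|g_{b'b}|\lesssim t$ and $|\tau_{xy}|\lesssim t$, and the vectors $h_{\cdot x}$, $h_{\cdot y}$, $g_{\cdot b}$ have bounded Euclidean norms.
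\item[(ii)] $|\tau_{xy}|\gtrsim t$ and $|h_{bx}|,|h_{b'y}|\gtrsim m^{-3}$.
\item[(iii)] $|\re\tau_{xx}-\tau^0_x|\le\lambda/2$ and $|\re\tau_{yy}-\tau^0_y|\le\lambda/2$.
\end{itemize}

Statement (i) follows from Eqs.~(\ref{eq:loc}) and (\ref{eq:loc2}) by Markov's inequality. Statement (ii) follows from Eq.~(\ref{eq:screen}) and the identity
\[
h_{bx}=-\tau^{\Lambda\setminus\{b\}}_{bx}\big/\big(\xi_b+\tau^{\Lambda\setminus\{b\}}_{bb}\big),
\]
whose denominator is bounded in probability. For (iii), the difference
\[
\tau_{xx}-\tau^A_{xx}=-\sum_{v,v'\in\Lambda\setminus A}\tau^A_{xv}\,g_{vv'}\,\tau^A_{v'x}
\]
is $O(N^{3/s-6})$ in probability. The resolvent identity also gives $\tau^A_{xx}-\tau^0_x=-\ii\Gamma\sum_{u\in B_L}h^A_{ux}h^{A,0}_{ux}$, where $h^{A,0}$ is computed without friction. This is $O(\zeta)$ in probability. Both differences therefore tend to zero.

We have $\im\tau_{jk}=-\Gamma\sum_{u\in B_L\cup B_R}\overline{h_{uj}}\,h_{uk}$. So (i) implies $|\im\tau_{xx}|,|\im\tau_{yy}|\lesssim\zeta$ and $|\im\tau_{xy}|\lesssim\zeta tm^3$. In particular $|\re\tau_{xy}|\asymp t$.

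Put $z_x=\xi_x+\tau_{xx}$ and $z_y=\xi_y+\tau_{yy}$. Let $\mathcal E_{xy}$ be the event that (i)--(iii) hold and that
\begin{equation}
t\le\re z_x\le2t,\qquad 0\le\re z_y-\frac{(\re\tau_{xy})^2}{\re z_x}\le\zeta .
\label{eq:tune}
\end{equation}
On this event $|z_x|\asymp|z_y|\asymp t$, and $\Delta=z_xz_y-\tau_{xy}^2$ satisfies $|\Delta|\lesssim t\zeta$. By Eq.~(\ref{eq:schur}),
\begin{gather*}
G_{xb}=\frac{z_yh_{bx}-\tau_{xy}h_{by}}{\Delta},\qquad
G_{yb}=\frac{z_xh_{by}-\tau_{xy}h_{bx}}{\Delta},\\
G_{ub}=g_{ub}+h_{ux}G_{xb}+h_{uy}G_{yb}\quad(u\in\Lambda).
\end{gather*}
Since $|h_{by}|\lesssim t\ll m^{-3}\asymp|h_{bx}|$, we get
\[
|G_{xb}|\asymp|G_{yb}|\asymp\frac{tm^{-3}}{|\Delta|}\gtrsim\frac{m^3}{\gamma}\ge1 .
\]
For $u=b'$ the term $h_{b'y}G_{yb}$ dominates, so $|G_{b'b}|\gtrsim1/\gamma$. Thus on $\mathcal E_{xy}$
\begin{equation}
\mathcal T(\omega)\gtrsim1,\qquad \min\{|G_{xb}|^2,|G_{yb}|^2\}\gtrsim\sum_u|G_{ub}|^2 .
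\end{equation}
Only a bounded number of sites can each carry a fixed fraction of the last sum. So only a bounded number of the events $\mathcal E_{xy}$ can occur at once, and
\begin{equation}
\E\,\mathcal T(\omega)\gtrsim\sum_{x\in\mathcal X,\,y\in\mathcal X'}\mathbb P(\mathcal E_{xy}).
\label{eq:sum}
\end{equation}

\subsection{Counting the resonances}

Let $I_x$ be the middle third of the interval in (H6), with the same choice at mirror sites. Put $p_x(E)=\mathbb P(-\tau^0_x\in I_x)$, and define $p_y$ likewise. These two events involve opposite thirds of the crystal, so they are independent.

Suppose that both occur and that (i)--(iii) hold. For large $N$, the values of $\xi_x$ and $\xi_y$ required by Eq.~(\ref{eq:tune}) then lie where the densities are at least $\rho_0$. Therefore $\mathbb P(\mathcal E_{xy})\ge\rho_0^2\,t\zeta\,(p_xp_y-\chi)$. By (H4), the average $\bar p$ of $p_x$ over $\mathcal X$ equals the average of $p_y$ over $\mathcal X'$. Equation (\ref{eq:sum}) becomes
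\begin{equation}
\E\,\mathcal T(\omega)\ge c'_\chi\,m^2t\zeta\,\big(\bar p(E)^2-\chi\big),\qquad c'_\chi>0 .
\label{eq:pbar}
\end{equation}

For fixed disorder,
\[
-\tau^0_x=E-V^0_{xx}+\sum_k\frac{a_k}{E_k-E},\qquad a_k\ge0 .
\]
By Boole's identity \cite{Boole}, this function of $E$ preserves Lebesgue measure. Indeed, each solution $E$ of $-\tau^0_x=\xi$ increases with $\xi$, and the solutions sum to $\xi$ plus a constant. For $\xi\in I_x$ the solutions are eigenvalues of a principal submatrix of an allowed $V$, so they lie in $[0,v_+]$. It follows that $\int_0^{v_+}\bar p\,dE=\lambda$. Since $\bar p\le1$, the Cauchy--Schwarz inequality gives
\[
\int_{\lambda/2}^{v_+}\bar p^{\,2}\,dE\ge\frac{\lambda^2}{4v_+}.
\]

Choose $\chi=\lambda^2/(8v_+^2)$ and integrate Eq.~(\ref{eq:pbar}) over $E\in[\lambda/2,v_+]$. On this range $c_T(\omega)$ and $d\omega/dE$ are bounded below. Equation (\ref{eq:K}) therefore yields
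\[
\E\,\mathcal K\gtrsim k_B\,m^2t\zeta=k_B\,\gamma N^{-3}m^{-4}\asymp k_B\,\Phi(\gamma,N),
\]
which is Eq.~(\ref{eq:lower}).

\end{document}
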